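\documentclass[twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{remarks}[theorem]{\sc Remarks}
\newtheorem{claim}[theorem]{}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\yd}{{}_H^H\mathcal{YD}}
\newcommand{\cotH}{\mathbin{\square_H}}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\tr}{\triangleright}

\begin{document}
\title[Lifting integrals and splitting morphisms of bialgebras]
{Lifting integrals to idempotents and splitting morphisms of bialgebras}
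\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 16T15, 16S40}

\begin{abstract}
Let $A$ be a Hopf algebra whose Jacobson radical $J$ is a nilpotent Hopf
ideal with semisimple quotient $H$. Ardizzoni, Menini and \c{S}tefan
proved that $A\ra H$ has a colinear algebra section. If $H$ is also
cosemisimple, they obtained a bicolinear one and described $A$ as a
generalized bosonization. We prove these results, in their full
generality, without cohomology. Lift the normalized integral of $H$ to an
idempotent $e\in A$. There is exactly one colinear map $\sigma:H\ra A$
with $\sigma(h)e=\ep(h)e$, and it is an algebra section. It is bicolinear
whenever $e$ is coinvariant for the adjoint coaction. The dual argument
yields the corresponding retractions onto the coradical.
\end{abstract}
\maketitle

\section*{Introduction}

Let $H$ be a semisimple Hopf algebra and let $\pi:A\ra H$ be a surjective
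morphism of bialgebras with nilpotent kernel $J$. The
Wedderburn--Malcev theorem provides an algebra section of $\pi$. To
recover $A$ from $H$ and the coinvariants of $A$, one needs a section that
also respects the coactions of $H$. We recall the main results on this
problem and on its dual.\smallskip

$\bullet$ If $\pi$ has a bialgebra section, then $A$ is the bosonization
of a bialgebra in the category $\yd$ of Yetter--Drinfeld modules
\cite{Ra1}. Schauenburg \cite{Sch} described bialgebras with weaker
kinds of projections.\smallskip

$\bullet$ Under finiteness and characteristic assumptions, one-sided
splittings were found by \c{S}tefan and Van Oystaeyen \cite{SvO}. Masuoka
\cite{Mas1} removed these assumptions in the coradical case.\smallskip

$\bullet$ Ardizzoni, Menini and \c{S}tefan \cite{AMS1,AMS2} proved that
$\pi$ always has a right colinear algebra section. If $H$ is cosemisimple,
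or satisfies certain weaker conditions, they found a bicolinear one, and
deduced that $A$ is the bosonization of a \emph{Yetter--Drinfeld
quadruple}. Their tool is Hochschild cohomology in monoidal
categories.\smallskip

$\bullet$ The one-sided statement extends to hereditary $H$, by formal
smoothness \cite{Ar} or by Hopf crossed products
\cite[Section 3]{Mas2}.\medskip

The proofs of the splitting theorem that we know pass through the
square-zero extensions $A/J^{n+1}\ra A/J^n$ and remove a Hochschild
$2$-cocycle at each stage. The aim of this paper is to prove the theorem
of Ardizzoni, Menini and \c{S}tefan by writing down the section in one
step.

This is done in the first section. Lift the normalized integral of $H$ to
an idempotent $e\in A$. The map
\[
\Phi:A\ra Ae\ot H,\qquad \Phi(a)=a_0e\ot a_1,
\]
is a morphism of projective $A$-modules and is bijective modulo $J$. So it
is bijective, and $\sigma(h):=\Phi^{-1}(e\ot h)$ is a colinear algebra
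section (Theorem \ref{te:right}). The idempotent $e$ is a polynomial in any
given lift of the integral, and the elements coinvariant for the adjoint
coaction form a subalgebra. Hence a bicolinear algebra section exists as
soon as the integral has one such lift (Theorem \ref{te:two}). All the
cases treated in \cite[Theorem 3.14 and Corollary 3.15]{AMS1} follow, see
Corollary \ref{co:two}. The theorem of Etingof and Gelaki \cite{EG} that
$S^2=\id$, used in \cite{AMS1}, is not needed.

In the second section we derive the description of $A$ as a bosonization
(Theorem \ref{te:main}, which is \cite[Theorems 4.48 and 4.49]{AMS1}). The
quadruples, and the idea of encoding the comultiplication by two maps
$\delta$ and $\omega$, are those of \cite{AMS1}. We shorten the
verification by viewing the comultiplication as an algebra map between two
smash products, so that each axiom is tested on generators. The last
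section contains the dual splitting theorem \cite[Theorem 5.9]{AMS1}. Our
method uses semisimplicity, and does not give the extension to hereditary
Hopf algebras.

Two earlier ideas are close to ours. The bijectivity of $\Phi$ is a form
of the fact that, when the coradical is a Hopf subalgebra, the injective
hull of a simple comodule $V$ is $E\ot V$, with $E$ the injective hull of
the trivial comodule \cite[Corollary 3.3]{AD}. The passage from $\Phi$ to
$\sigma$ is in the spirit of the lifting theorem of Dade \cite{Da} and
Militaru--\c{S}tefan \cite{MS}, see also \cite{CM}. That theorem relates
colinear algebra maps out of $H$ to extensions of a module from the
coinvariants to $A$; here $Ae$ extends the regular module. Neither result
is used below. Idempotents lifting the integral also appear, for another
purpose, in \cite{KMS}. What we contribute is the construction of the
section from such an idempotent, and the reduction of bicolinearity to a
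condition on that single element.\medskip

\textbf{Notation.} We work over an arbitrary field $K$, and $H$ is a Hopf
algebra with antipode $S$. Summation signs are omitted:
$\Delta(h)=h_1\ot h_2$, and coactions are written $\rho^r(a)=a_0\ot a_1$
and $\rho^l(a)=a_{-1}\ot a_0$. A bialgebra map $\pi:A\ra H$ makes $A$ an
$H$-bicomodule algebra, with $\rho^r=(\id\ot\pi)\Delta$ and
$\rho^l=(\pi\ot\id)\Delta$, and $\pi$ is then bicolinear. We use three
classical facts on integrals, see \cite{LS}, \cite{Sw} and
\cite[Chapter 2]{Mo}.

(I1) $H$ is semisimple if and only if there is $t\in H$ with $\ep(t)=1$ and
$ht=\ep(h)t$ for all $h$. The same holds with $th$ in place of $ht$. Such
an $H$ is finite dimensional.

(I2) $H$ is cosemisimple if and only if there is $\lambda\in H^*$ with
$\lambda(1)=1$ and $h_1\lambda(h_2)=\lambda(h)1=\lambda(h_1)h_2$ for all
$h$.

(I3) If $H$ is finite dimensional and $\lambda$ is as in (I2), every linear
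form on $H$ is $k\mapsto\lambda(hk)$ for some $h\in H$.

\section{Colinear and bicolinear algebra sections}

In this section $H$ is semisimple, $t$ is as in (I1), $A$ is a right
$H$-comodule algebra, and $\pi:A\ra H$ is a surjective morphism of comodule
algebras whose kernel $J$ is nilpotent. Thus $J$ is the Jacobson radical
of $A$. No finiteness condition is imposed on $A$.

\begin{claim}\label{cl:idem}
We recall how idempotents are lifted. The polynomial
\[
q_n(X)=\bigl(1-(1-X)^n\bigr)^n
\]
is divisible by $X^n$, and $1-q_n$ is divisible by $(1-X)^n$. If $J^n=0$
and $\pi(x)=t$, then $(x-x^2)^n=0$, because $t^2=t$. Hence $e=q_n(x)$ is an
idempotent, and $\pi(e)=q_n(t)=t$.
\end{claim}

\begin{lemma}\label{le:Phi}
Let $e\in A$ be an idempotent with $\pi(e)=t$. Then the map
$\Phi:A\ra Ae\ot H$, $\Phi(a)=a_0e\ot a_1$, is bijective.
\end{lemma}

\begin{proof}
Let $A$ act on $A\ot H$ by $a\cdot z=\rho^r(a)z$. The map
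$a\ot h\mapsto a\cdot(1\ot h)=a_0\ot a_1h$ has inverse
$a\ot h\mapsto a_0\ot S(a_1)h$, and both maps preserve $J\ot H$. So
$A\ot H$ is a free $A$-module and $J\cdot(A\ot H)=J\ot H$.

Right multiplication by $e\ot1$ is an idempotent endomorphism of this
module, with image $P=Ae\ot H$. Therefore $P$ is projective and
$J\cdot P=Je\ot H$. Since $Je=J\cap Ae$, the map $\pi\ot\id$ identifies
$P/J\cdot P$ with $Ht\ot H=Kt\ot H$.

Now $\Phi(a)=a\cdot(e\ot1)$ is $A$-linear, and
\begin{equation}\label{eq:modJ}
(\pi\ot\id)\Phi(a)=\pi(a)_1t\ot\pi(a)_2=t\ot\pi(a).
\end{equation}
Thus $\Phi$ induces a bijection $A/J\ra P/J\cdot P$. As $J$ is nilpotent,
$\Phi$ is surjective. As $P$ is projective, $\mathrm{Ker}\,\Phi$ is a
direct summand of $A$. It is then generated by an idempotent lying in $J$,
so it is zero.
\end{proof}

\begin{theorem}\label{te:right}
The map $\pi$ has a right colinear algebra section. More precisely, let $e$
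be an idempotent with $\pi(e)=t$. There is a unique right colinear map
$\sigma:H\ra A$ such that
\begin{equation}\label{eq:fix}
\sigma(h)e=\ep(h)e\qquad\text{for all }h\in H,
\end{equation}
and it is an algebra section of $\pi$.
\end{theorem}

\begin{proof}
A colinear map satisfying (\ref{eq:fix}) has
$\Phi\sigma(h)=\sigma(h_1)e\ot h_2=e\ot h$. So we must define
\[
\sigma(h)=\Phi^{-1}(e\ot h).
\]
This map is colinear, since $\Phi$ is colinear for the coaction
$\id\ot\Delta$ on $Ae\ot H$. Applying $\id\ot\ep$ to $\Phi\sigma(h)=e\ot h$
gives (\ref{eq:fix}), and (\ref{eq:modJ}) gives $\pi\sigma=\id$. Finally
$\Phi(1)=e\ot1$ and
\[
\Phi\bigl(\sigma(h)\sigma(k)\bigr)=\sigma(h)\cdot(e\ot k)
=\sigma(h_1)e\ot h_2k=e\ot hk.
\]
Hence $\sigma(1)=1$ and $\sigma(h)\sigma(k)=\sigma(hk)$.
\end{proof}

\begin{remarks}
a) Every colinear algebra section $\sigma$ arises in this way, since it
satisfies (\ref{eq:fix}) with $e=\sigma(t)$.

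b) Let $H=KG$ be a group algebra, so that $A$ is $G$-graded, and let
$e^{(g)}$ be the component of degree $g$ of $e$. The element $e^{(1)}$ is
invertible, as $\pi(e^{(1)})=|G|^{-1}$. Comparing degrees in (\ref{eq:fix})
gives $\sigma(g)=e^{(g)}(e^{(1)})^{-1}$.
\end{remarks}

\begin{claim}\label{cl:ad}
For the rest of the section, $A$ is an $H$-bicomodule algebra and $\pi$ is
bicolinear. Every bicomodule has the adjoint left coaction
\[
\ad(a)=a_{-1}S(a_1)\ot a_0,
\]
and bicolinear maps preserve it. An element $b$ is
\emph{$\ad$-coinvariant} if $\ad(b)=1\ot b$. As in \cite{AMS1}, we say that
$H$ \emph{has an $\ad$-coinvariant integral} if $t$ has this property. For
$a,b\in A$ with $b$ $\ad$-coinvariant, we have
\begin{equation}\label{eq:ad}
\ad(ab)=a_{-1}b_{-1}S(b_1)S(a_1)\ot a_0b_0=\ad(a)(1\ot b).
\end{equation}
In particular the $\ad$-coinvariant elements form a subalgebra of $A$. Note
also that $\rho^l(a)=\ad(a_0)(a_1\ot1)$ for every $a\in A$.
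\end{claim}

\begin{theorem}\label{te:two}
Assume that $t$ is $\ad$-coinvariant. The following assertions are
equivalent:

(a) $\pi$ has a bicolinear algebra section.

(b) $\pi$ has a bicolinear section.

(c) There is an $\ad$-coinvariant $x\in A$ with $\pi(x)=t$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) is trivial. For (b) $\Rightarrow$ (c), take the image
of $t$ under the section.

(c) $\Rightarrow$ (a) The idempotent $e=q_n(x)$ of (\ref{cl:idem}) is
$\ad$-coinvariant, being a polynomial in $x$. Let $\sigma$ be the section
attached to $e$. Applying $\ad$ to (\ref{eq:fix}) and using (\ref{eq:ad}),
we get $\ad(\sigma(h))(1\ot e)=\ep(h)1\ot e$. Since $\sigma$ is right
colinear, it follows that
\[
\rho^l(\sigma(h))(1\ot e)=\ad(\sigma(h_1))(h_2\ot e)=h\ot e.
\]
Consequently
\[
(\id\ot\Phi)\rho^l(\sigma(h))=\rho^l(\sigma(h_1))(1\ot e)\ot h_2
=h_1\ot e\ot h_2=(\id\ot\Phi)(h_1\ot\sigma(h_2)).
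\]
As $\Phi$ is injective, $\sigma$ is left colinear.
\end{proof}

The next lemma is known; it follows from Radford's formulas
\cite[Theorem 3]{Ra2}. We include a direct proof.

\begin{lemma}\label{le:t}
If $H$ is semisimple and cosemisimple, then $t$ is $\ad$-coinvariant.
\end{lemma}

\begin{proof}
From $h_1t_1\ot h_2t_2=\ep(h)t_1\ot t_2$ we obtain
\begin{align*}
t_1\ot ht_2&=S(h_1)h_2t_1\ot h_3t_2=S(h)t_1\ot t_2,\\
ht_1\ot S(t_2)&=h_1t_1\ot S(h_2t_2)h_3=t_1\ot S(t_2)h.
\end{align*}
With $\lambda$ as in (I2), these give $\lambda(ht_2)t_1=\lambda(t)S(h)$ and
$\lambda(ht_1)S(t_2)=\lambda(t)h$. Thus
$\lambda(ht_2)t_1=\lambda(ht_1)S^2(t_2)$ for all $h$. By (I3),
$t_1\ot t_2=S^2(t_2)\ot t_1$, whence
$t_1\ot t_2\ot t_3=S^2(t_3)\ot t_1\ot t_2$. Therefore
\[
t_1S(t_3)\ot t_2=S^2(t_3)S(t_2)\ot t_1=1\ot t.\qedhere
\]
\end{proof}

\begin{corollary}\label{co:two}
The map $\pi$ has a bicolinear algebra section in each of the following
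cases:

(a) $H$ has an $\ad$-coinvariant integral and every canonical map
$A/J^{n+1}\ra A/J^n$ splits as a map of bicomodules.

(b) $H$ has an $\ad$-coinvariant integral and every Hopf bimodule over $H$
is injective as a bicomodule.

(c) $H$ is cosemisimple.
\end{corollary}

\begin{proof}
In case (a), the composite of the splittings is a bicolinear section of
$\pi$, so Theorem \ref{te:two} applies. Case (b) reduces to (a), because
the kernel $J^n/J^{n+1}$ is a Hopf bimodule over $A/J=H$. In case (c), $t$
is $\ad$-coinvariant by Lemma \ref{le:t}. Choose any $y$ with $\pi(y)=t$
and put $x=(\lambda\ot\id)\ad(y)$. Then $x$ is $\ad$-coinvariant by (I2),
and $\pi(x)=(\lambda\ot\id)\ad(t)=t$. Theorem \ref{te:two} applies again.
\end{proof}

In characteristic zero every semisimple Hopf algebra is cosemisimple
\cite{LR}, so (c) then holds automatically.

\section{The bosonization}

In this section $H$ is an arbitrary Hopf algebra. We show that a bialgebra
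with a bicolinear algebra section is a bosonization, and then combine this
with Corollary \ref{co:two}.

\begin{claim}
Let $R$ be an algebra in $\yd$. This means that $R$ is a left $H$-module
algebra and a left $H$-comodule algebra, with
$\rho^l(h\cdot r)=h_1r_{-1}S(h_3)\ot h_2\cdot r_0$. The smash product
$B=R\#H$ is a bicomodule algebra:
\begin{gather*}
(r\#h)(s\#k)=r(h_1\cdot s)\#h_2k,\\
\rho^l(r\#h)=r_{-1}h_1\ot(r_0\#h_2),\qquad
\rho^r(r\#h)=(r\#h_1)\ot h_2.
\end{gather*}
We regard $R$ and $H$ as subalgebras of $B$, and put
$p=\id\ot\ep_H:B\ra R$. Let $T$ be $R\ot R$, with the diagonal action and
coaction and with the braided product
$(r\ot s)(r'\ot s')=r(s_{-1}\cdot r')\ot s_0s'$. It is again an algebra in
$\yd$, so $T\#H$ is a bicomodule algebra too.

Tensor powers of $B$ carry the ordinary product, the left coaction of the
first factor and the right coaction of the last one. For a left comodule
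$M$, the cotensor product $B\cotH M\subseteq B\ot M$ is the equalizer of
$\rho^r\ot\id$ and $\id\ot\rho^l$. We shall often use that a right colinear
map $F:V\ra W\ot H$ is determined by $f=(\id\ot\ep_H)F$, through the
formula $F(v)=f(v_0)\ot v_1$.
\end{claim}

\begin{lemma}\label{le:j}
The map
\[
j:T\#H\ra B\cotH B,\qquad
j\bigl((r\ot s)\#h\bigr)=(r\#s_{-1}h_1)\ot(s_0\#h_2),
\]
is an isomorphism of bicomodule algebras with inverse $p\ot\id$. Moreover,
a right colinear map $F$ with values in $B\cotH B\cotH B$ is determined by
$(p\ot p\ot p)F$.
\end{lemma}

\begin{proof}
For any left comodule $M$, the map $p\ot\id:B\cotH M\ra R\ot M$ has inverse
$r\ot m\mapsto(r\#m_{-1})\ot m_0$. For $M=B$ this inverse is $j$, once
$T\#H$ is written as $R\ot B$. In this form, the product of $T\#H$ is
$(r\ot b)(r'\ot b')=r(b_{-1}\cdot r')\ot b_0b'$, its left coaction is
diagonal, and its right coaction is that of $B$. So $j$ is bicolinear and
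unital, and
\[
j(r\ot b)\,j(r'\ot b')
=\bigl(r(b_{-2}\cdot r')\#b_{-1}b'_{-1}\bigr)\ot b_0b'_0
=j\bigl((r\ot b)(r'\ot b')\bigr).
\]
Using the first sentence of the proof twice, we see that $p\ot p\ot\id$
embeds $B\cotH B\cotH B$ colinearly in $R^{\ot3}\ot H$. This gives the last
assertion.
\end{proof}

\begin{definition}[{\cite[Definitions 4.38 and 4.42]{AMS1}}]
Let $\ep_R:R\ra K$, $\delta:R\ra T$ and $\omega:H\ra T$ be linear maps.
Write $\delta(r)=r^1\ot r^2$ and $\omega(h)=\omega^1(h)\ot\omega^2(h)$.
Then $(R,\ep_R,\delta,\omega)$ is a \emph{Yetter--Drinfeld quadruple} if
$\ep_R$ is a morphism of algebras in $\yd$,
$\delta(1)=\omega(1)=1\ot1$, and
\begin{gather}
\begin{gathered}
\delta(rs)=\delta(r)\delta(s),\qquad
\omega(hk)=\omega(h_1)\bigl(h_2\cdot\omega(k)\bigr),\\
\delta(h_1\cdot r)\,\omega(h_2)=\omega(h_1)\bigl(h_2\cdot\delta(r)\bigr);
\end{gathered}\tag{Q1}\\[1mm]
\rho^l\delta(r)=r_{-1}\ot\delta(r_0),\qquad
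\rho^l\omega(h)=h_1S(h_3)\ot\omega(h_2);\tag{Q2}\\[1mm]
\begin{gathered}
(\ep_R\ot\id)\delta(r)=(\id\ot\ep_R)\delta(r)=r,\\
(\ep_R\ot\id)\omega(h)=(\id\ot\ep_R)\omega(h)=\ep_H(h)1;
\end{gathered}\tag{Q3}\\[1mm]
\begin{gathered}
r^1\ot\delta(r^2)=\delta(r^1)\,\omega\bigl((r^2)_{-1}\bigr)\ot(r^2)_0,\\
\omega^1(h_1)\ot\delta\bigl(\omega^2(h_1)\bigr)\omega(h_2)
=\delta\bigl(\omega^1(h_1)\bigr)\,
\omega\bigl(\omega^2(h_1)_{-1}h_2\bigr)\ot\omega^2(h_1)_0.
\end{gathered}\tag{Q4}
\end{gather}
Its \emph{bosonization} $R\#_bH$ is the algebra $B=R\#H$ with
\begin{equation}\label{eq:bos}
\ep_B=\ep_R\ot\ep_H,\qquad \Delta_B=jD,\qquad\text{where}\quad
D(r\#h)=\delta(r)\omega(h_1)\#h_2.
\end{equation}
\end{definition}

\begin{proposition}\label{pr:quad}
Let $\ep_R$ be a morphism of algebras in $\yd$, and let $\delta$, $\omega$
be linear maps with $\delta(1)=\omega(1)=1\ot1$. Then \emph{(Q1)--(Q4)}
hold if and only if the maps \emph{(\ref{eq:bos})} make $B$ a bialgebra
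whose comultiplication is left colinear.
\end{proposition}

\begin{proof}
The map $\ep_B$ is an algebra map. The map $D$ is unital and right
colinear, and
\[
D(r)=\delta(r)\#1,\qquad D(h)=\omega(h_1)\#h_2,\qquad D(rh)=D(r)D(h).
\]
By Lemma \ref{le:j}, $\Delta_B$ is multiplicative or left colinear exactly
when $D$ is. We test each property on $R$ and on $H$.

\emph{Multiplicativity.} The algebra $B$ is generated by the algebras $R$
and $H$, subject to $hr=(h_1\cdot r)h_2$. So $D$ is multiplicative if and
only if
\[
D(rs)=D(r)D(s),\qquad D(hk)=D(h)D(k),\qquad D(h_1\cdot r)D(h_2)=D(h)D(r).
\]
The second and third equations read
\begin{align*}
\omega(h_1k_1)\#h_2k_2&=\omega(h_1)\bigl(h_2\cdot\omega(k_1)\bigr)\#h_3k_2,\\
\delta(h_1\cdot r)\omega(h_2)\#h_3&=\omega(h_1)\bigl(h_2\cdot\delta(r)\bigr)\#h_3.
\end{align*}
Hence the three equations are equivalent to (Q1). We assume (Q1) from now
on.

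\emph{Left colinearity.} The coactions are algebra maps, so $D$ is left
colinear if and only if it is so on $R$ and on $H$. On $R$ this is the
first equation of (Q2). On $H$ it amounts to
$\omega(h_1)_{-1}h_2\ot\omega(h_1)_0=h_1\ot\omega(h_2)$. Moving $h_2$ to
the other side with the antipode gives the second equation of (Q2). We
assume (Q2) from now on.

\emph{Counit.} The algebra maps $(\ep_B\ot\id)j$ and $(\id\ot\ep_B)j$ send
$(r\ot s)\#h$ to $\ep_R(r)s\#h$ and to $r\ep_R(s)\#h$, respectively. The
counit axioms say that their composites with $D$ fix $R$ and $H$ pointwise.
This is (Q3).

\emph{Coassociativity.} Since $\Delta_B$ is a bicolinear algebra map into
$B\cotH B$, both $(\id\ot\Delta_B)\Delta_B$ and $(\Delta_B\ot\id)\Delta_B$
are right colinear algebra maps into $B\cotH B\cotH B$. They coincide if
and only if they do so on the right subcomodules $R$ and $H$. By Lemma
\ref{le:j}, this can be tested after applying $p\ot p\ot p$. Now
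$(p\ot p)\Delta_B(r\#h)=\delta(r)\omega(h)$. So the two maps to be compared
are the composites of $D$ with
\[
(r\ot s)\#h\mapsto r\ot\delta(s)\omega(h)\qquad\text{and}\qquad
(r\ot s)\#h\mapsto\delta(r)\omega(s_{-1}h)\ot s_0.
\]
Evaluating them on $D(r)$ and on $D(h)$ gives the two equations of (Q4).
\end{proof}

\begin{theorem}\label{te:bos}
For a bialgebra $A$, the following assertions are equivalent:

(a) There is a bialgebra map $\pi:A\ra H$ with a bicolinear algebra section
$\sigma$.

(b) $A$ is isomorphic, as a bialgebra, to the bosonization of a
Yetter--Drinfeld quadruple $(R,\ep_R,\delta,\omega)$.

In this case one can take $R=\{a\in A\mid\rho^r(a)=a\ot1\}$.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) The subalgebra $R$ is stable under $\rho^l$, because
the two coactions commute. Put $h\cdot r=\sigma(h_1)r\sigma(Sh_2)$. Since
$\sigma$ is bicolinear,
\[
\rho^r(h\cdot r)=(h\cdot r)\ot1,\qquad
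\rho^l(h\cdot r)=h_1r_{-1}S(h_3)\ot h_2\cdot r_0.
\]
Thus $R$ is an algebra in $\yd$. As in \cite{Ra1}, the map
$r\#h\mapsto r\sigma(h)$ is an isomorphism of bicomodule algebras $B\ra A$,
with inverse $a\mapsto a_0\sigma(Sa_1)\#a_2$. We identify $A$ with $B$.

Let $\ep_R$ be the restriction of $\ep_A$. From
$\ep_A\sigma=\ep_H\pi\sigma=\ep_H$ we see that $\ep_R$ is $H$-linear and
that $\ep_A=\ep_R\ot\ep_H$. The identity
$a_{-1}\ep_A(a_0)=\pi(a)=\ep_A(a_0)a_1$ shows that $\ep_R$ is left
colinear.

By coassociativity, $\Delta_A$ is bicolinear and takes values in
$B\cotH B$. So $D'=j^{-1}\Delta_A:B\ra T\#H$ is a bicolinear algebra map.
Let $\delta$ and $\omega$ be the restrictions of $(\id\ot\ep_H)D'$ to $R$
and to $H$; both send $1$ to $1\ot1$. Right colinearity gives
$D'(r)=\delta(r)\#1$ and $D'(h)=\omega(h_1)\#h_2$. As $D'$ is
multiplicative, it is the map $D$ of (\ref{eq:bos}). By Proposition
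\ref{pr:quad}, $(R,\ep_R,\delta,\omega)$ is a Yetter--Drinfeld quadruple,
and $A=R\#_bH$.

(b) $\Rightarrow$ (a) Put $\sigma(h)=1\#h$ and $\pi(r\#h)=\ep_R(r)h$. These
are bicolinear algebra maps, $\pi\sigma=\id$, and
$\pi(b)=\ep_B(b_0)b_1=b_{-1}\ep_B(b_0)$. As $\Delta_B$ is bicolinear and
counital, we get $(\id\ot\pi)\Delta_B=\rho^r$ and
$(\pi\ot\id)\Delta_B=\rho^l$. So $\pi$ induces the coactions of $B$, and
$(\pi\ot\pi)\Delta_B=(\pi\ot\id)\rho^r=\Delta_H\pi$. Since also
$\ep_H\pi=\ep_B$, the map $\pi$ is a bialgebra map.
\end{proof}

\begin{theorem}\label{te:main}
Let $A$ be a bialgebra whose Jacobson radical $J$ is a nilpotent coideal,
and assume that $H=A/J$ is a semisimple Hopf algebra. Let $\pi:A\ra H$ be
the projection.

a) $A$ is a Hopf algebra, and $\pi$ has a right colinear algebra section.

b) If $H$ is cosemisimple, or if one of the other conditions of Corollary
\ref{co:two} holds, then $\pi$ has a bicolinear algebra section, and $A$ is
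isomorphic as a Hopf algebra to the bosonization of a Yetter--Drinfeld
quadruple.
\end{theorem}

\begin{proof}
The antipode is obtained by the usual argument. In the convolution algebra
$\Hom(A,A)$, the ideal $\Hom(A,J)$ is nilpotent, with quotient $\Hom(A,H)$.
The class of $\id_A$ is $\pi$, which has inverse $S\pi$. Hence $\id_A$ is
invertible. The remaining assertions follow from Theorem \ref{te:right},
Corollary \ref{co:two} and Theorem \ref{te:bos}, since bialgebra
isomorphisms preserve antipodes.
\end{proof}

\begin{remark}
If $A$ is known to be a Hopf algebra, the semisimple bialgebra $H=A/J$
automatically has an antipode (compare \cite{Ni}). Indeed, let
$C\subseteq A$ be a finite dimensional subcoalgebra. The inclusion
$\pi(C)\ra H$ is an element of the Artinian ring $\Hom(\pi(C),H)$, and it
is invertible in the larger ring $\Hom(C,H)$. So it is invertible, and
these inverses glue to an antipode of $H$.
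\end{remark}

\section{Dual results}

In this section $C$ is a right $H$-module coalgebra whose coradical $C_0$
is $H$, with its regular module structure. Thus $H$ is cosemisimple, and we
fix $\lambda$ as in (I2). Both $H$ and the length of the coradical
filtration $(C_n)_{n\geq0}$ may be infinite, so we give the dual argument
in full.

\begin{claim}\label{cl:E}
Extend $\lambda$ to a linear form $x\in C^*$. As $\lambda$ is idempotent,
$x-x^2$ vanishes on $C_0$, and so $(x-x^2)^n$ vanishes on $C_{n-1}$. For
$m\geq n$, the polynomial $q_m-q_n$ is divisible by $(X-X^2)^n$. Hence
there is a form $e\in C^*$ that agrees with $q_n(x)$ on $C_{n-1}$ for every
$n\geq1$. It is idempotent and extends $\lambda$.

For $f\in C^*$ write $f\hit c=c_1f(c_2)$. Then $c\mapsto e\hit c$ is an
idempotent endomorphism of the left $C$-comodule $C$. Let $E$ be its image.
By (I2), $E\cap H=K1$.
\end{claim}

\begin{lemma}\label{le:Psi}
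The map $\Psi:E\ot H\ra C$, $\Psi(y\ot h)=yh$, is bijective.
\end{lemma}

\begin{proof}
Make $C\ot H$ a left $C$-comodule by $c\ot h\mapsto c_1h_1\ot c_2\ot h_2$.
The map $c\ot h\mapsto ch_1\ot h_2$ is an isomorphism onto the cofree
comodule $(C\ot H,\Delta\ot\id)$, with inverse
$c\ot h\mapsto cS(h_1)\ot h_2$. Both maps preserve $H\ot H$. So our
comodule is injective, with socle $H\ot H$. Its direct summand $E\ot H$ is
therefore injective, with socle $K1\ot H$.

The map $\Psi$ is colinear, and it sends this socle bijectively onto the
socle $H$ of $C$. Every nonzero comodule has a nonzero socle. Hence $\Psi$
is injective, and a complement of its image is zero.
\end{proof}

If $C$ is an $H$-bimodule coalgebra, put $h\tr c=h_1cS(h_2)$. A form $f$ is
\emph{$\ad$-invariant} if $f(h\tr c)=\ep(h)f(c)$ for all $h$ and $c$.

\begin{theorem}\label{te:dual}
a) The inclusion $H\subseteq C$ has a right linear coalgebra retraction.

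b) Let $C$ be an $H$-bimodule coalgebra with $C_0=H$ as a bimodule. If
$\lambda$ extends to an $\ad$-invariant form on $C$, then there is a
bilinear coalgebra retraction.

c) Such an extension exists if $\lambda$ is $\ad$-invariant and each $C_n$
is a direct summand of the bimodule $C_{n+1}$. It also exists if $H$ is
semisimple.
\end{theorem}

\begin{proof}
a) By Lemma \ref{le:Psi} we may define $\pi(yh)=\ep(y)h$ for $y\in E$ and
$h\in H$. This map is right linear and counital, and it fixes $H$. Since
$\Delta(y)\in C\ot E$, we have
\[
(\pi\ot\pi)\Delta(yh)=\pi(y_1)h_1\ot\ep(y_2)h_2=\ep(y)h_1\ot h_2
=\Delta\pi(yh).
\]

b) We have $\Delta(h\tr c)=h_1c_1S(h_3)\ot h_2\tr c_2$. So, for an
$\ad$-invariant form $f$,
\[
f\hit(h\tr c)=h\tr(f\hit c).
\]
Applying a second $\ad$-invariant form to this equation shows that such
forms are a subalgebra of $C^*$. Choose $x$ in (\ref{cl:E}) to be
$\ad$-invariant. Then all $q_n(x)$, and hence $e$, are $\ad$-invariant. By
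the same equation, $H\tr E\subseteq E$. For $y\in E$ we conclude that
\[
\pi(hyk)=\pi\bigl((h_1\tr y)h_2k\bigr)=\ep(y)hk=h\,\pi(yk).
\]

c) In the first case, the retractions $C_{n+1}\ra C_n$ combine to a
bilinear retraction $C\ra H$, which we compose with $\lambda$. In the
second case, Lemma \ref{le:t} applied to $H^*$ says that $\lambda$ is
$\ad$-invariant. By (I1) there is $t\in H$ with $\ep(t)=1$ and
$th=\ep(h)t$. If $x$ is any extension of $\lambda$, then
$c\mapsto x(t\tr c)$ is an $\ad$-invariant extension.
\end{proof}

\begin{corollary}
Let $A$ be a bialgebra whose coradical $H$ is a sub-bialgebra with
antipode. Then there is a right $H$-linear coalgebra retraction $A\ra H$.
If $H$ is semisimple, it can be chosen $H$-bilinear.
\end{corollary}

\begin{proof}
Multiplication makes $A$ an $H$-bimodule coalgebra, so Theorem
\ref{te:dual} applies.
\end{proof}

\begin{remark}
Bialgebras with such a bilinear retraction are described by the dual of
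Theorem \ref{te:bos}, which is due to Schauenburg
\cite[Theorem 5.1 and 6.1]{Sch} and is not reproved here. Together with the
corollary it gives the dual bosonization theorem
\cite[Theorem 5.24]{AMS1}.
\end{remark}

\begin{thebibliography}{AMS2}

\bibitem[AD]{AD} N. Andruskiewitsch and S. D\u{a}sc\u{a}lescu,
\emph{Co-Frobenius Hopf algebras and the coradical filtration}, Math. Z.
\textbf{243} (2003), 145--154; arXiv:math/0102028.

\bibitem[Ar]{Ar} A. Ardizzoni, \emph{Separable functors and formal
smoothness}, J. K-Theory \textbf{1} (2008), 535--582; arXiv:math/0407095.

\bibitem[AMS1]{AMS1} A. Ardizzoni, C. Menini and D. \c{S}tefan,
\emph{Hochschild cohomology of algebras in monoidal categories and
splitting morphisms of bialgebras}, arXiv:math/0212326.

\bibitem[AMS2]{AMS2} A. Ardizzoni, C. Menini and D. \c{S}tefan,
\emph{A monoidal approach to splitting morphisms of bialgebras}, Trans.
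Amer. Math. Soc. \textbf{359} (2007), 991--1044.

\bibitem[CM]{CM} S. Caenepeel and A. Marcus, \emph{Hopf--Galois extensions
and an exact sequence for $H$-Picard groups}, arXiv:0812.1691.

\bibitem[Da]{Da} E. C. Dade, \emph{Extending irreducible modules},
J. Algebra \textbf{72} (1981), 374--403.

\bibitem[EG]{EG} P. Etingof and S. Gelaki, \emph{On finite-dimensional
semisimple and cosemisimple Hopf algebras in positive characteristic},
Internat. Math. Res. Notices (1998), no. 16, 851--864.

\bibitem[KMS]{KMS} V. Koppen, E. Meir and C. Schweigert, \emph{On isotypic
decompositions for non-semisimple Hopf algebras}, arXiv:1910.13161.

\bibitem[LR]{LR} R. G. Larson and D. E. Radford, \emph{Semisimple
cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988), 187--195.

\bibitem[LS]{LS} R. G. Larson and M. E. Sweedler, \emph{An associative
orthogonal bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91}
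(1969), 75--94.

\bibitem[Mas1]{Mas1} A. Masuoka, \emph{Hopf cohomology vanishing via
approximation by Hochschild cohomology}, Banach Center Publ. \textbf{61}
(2003), 111--123.

\bibitem[Mas2]{Mas2} A. Masuoka, \emph{Mini-course on Hopf algebras: Hopf
crossed products}, arXiv:1207.1532.

\bibitem[MS]{MS} G. Militaru and D. \c{S}tefan, \emph{Extending modules for
Hopf Galois extensions}, Comm. Algebra \textbf{22} (1994), 5657--5678.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on
rings}, CBMS Regional Conference Series in Mathematics \textbf{82}, Amer.
Math. Soc., 1993.

\bibitem[Ni]{Ni} W. D. Nichols, \emph{Quotients of Hopf algebras}, Comm.
Algebra \textbf{6} (1978), 1789--1800.

\bibitem[Ra1]{Ra1} D. E. Radford, \emph{The structure of Hopf algebras with
a projection}, J. Algebra \textbf{92} (1985), 322--347.

\bibitem[Ra2]{Ra2} D. E. Radford, \emph{The trace function and Hopf
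algebras}, J. Algebra \textbf{163} (1994), 583--622.

\bibitem[Sch]{Sch} P. Schauenburg, \emph{The structure of Hopf algebras
with a weak projection}, Algebr. Represent. Theory \textbf{3} (2000),
187--211.

\bibitem[SvO]{SvO} D. \c{S}tefan and F. Van Oystaeyen, \emph{The
Wedderburn--Malcev theorem for comodule algebras}, Comm. Algebra
\textbf{27} (1999), 3569--3581.

\bibitem[Sw]{Sw} M. E. Sweedler, \emph{Integrals for Hopf algebras}, Ann.
of Math. \textbf{89} (1969), 323--335.

\end{thebibliography}
\end{document}
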